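# Exact asymptotics of the heat current for tracers and hot scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lefevere and Zambotti computed the cumulant generating function of the energy current across one bond, for a tracer that is always transmitted, or always reflected, by an array of hot scatterers. We allow arbitrary transmission probabilities and temperatures, and consider the vector $J(t)$ of currents across any $d$ bonds. We find the probability that $J(t)$ lies in a window of fixed size around $x$, up to a factor $1+o(1)$, uniformly for $|x|\le Kt$ and for every $K$. Out of equilibrium, one formula covers the strictly convex part of the rate function, its flat and affine parts, and the transitions between them. At equilibrium the classical saddle point formula holds throughout if $d\le3$ and fails near the origin if $d\ge4$, where we find the missing term.

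## 1. Introduction.

### 1.1. Collisional dynamics and slow particles

In the models of Lefevere and Zambotti [LZ], heat is carried by a particle that flies freely between scatterers and receives a fresh thermal speed at each collision. A small speed produces a long flight: the probability that a flight lasts longer than $t$ is of order $t^{-2}$. Stopping the transport of energy therefore has no exponential cost.

The generating function of the current reflects this. By [LZ, Proposition 4.5], the limit $f(\lambda)=\lim t^{-1}\log\mathbb E\,e^{-\lambda J_n(t)}$ vanishes on an interval when the two ends of the bond $n$ have different temperatures. Correspondingly, the rate function vanishes between $0$ and the mean current $\mathcal J$. Exponential estimates say nothing about how unlikely these currents are.

### 1.2. Models and results.

We determine the law of the currents itself, for every irreducible rule of transmission and reflection, every temperature profile and every set of observed bonds. The main results are Theorem 4.1 (out of equilibrium) and Theorem 5.2 (equilibrium). For example, for one bond with $\mathcal J>0$, and for $x=y\mathcal Jt$ with $0<y<1$,
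$$
\mathbb P\big(J_n(t)\in[x,x+h]\big)\sim \frac{h\,\bar c}{\bar\mu\,\mathcal J}\;\frac{1+y}{(1-y)^3}\;\frac1{t^2},
$$
where $\bar\mu$ and $\bar c$ are the explicit constants (2.1).

#### 1.2.1. Relation to previous works

Random transmission is proposed as a problem in the conclusion of [LZ]. Lefevere, Mariani and Zambotti [LMZ] proved the large deviation principle for a confined tracer. General principles on the exponential scale are in [MZ, Z2], and the anomalous variance of the current is studied in [HLIN].

Sharp results are known in related settings.

- Exact large deviations and local theorems for renewal-reward processes are proved under exponential moment conditions in [Ch, BM, MP]. Our Proposition 3.3 is of this classical type. The flight times here have infinite variance.
- Horii, Lefevere and Nemoto [HLN] found the polynomial decay of the generating function of a counting process with Pareto waiting times of integer exponent. They suggest extending this to heat currents, which Proposition 3.2 does.
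- Zamparo [Z1] found the asymptotic probability of half-spaces meeting the zero set of the rate function, in discrete-time pinning models. Rare fluctuations of the number of renewals are computed in [WSDB]. These are the closest precedents of (6.1) and (6.3).
- For sums of independent variables, the decomposition into a Gaussian term and a one-big-jump term goes back to Nagaev and Rozovskii. See Berger, Birkner and Yuan [BBY] for local versions.

We know of no earlier uniform local result for the current, even for one confined tracer. The spatial part of our proof adapts the Green function asymptotics of Ney and Spitzer [NS] to complex parameters. We treat $s$ and $s\log s$ as independent variables, where $s$ is the Laplace variable of time.

#### 1.2.2. Organisation of the paper

Section 2 defines the model and studies its Laplace transform. Section 3 treats the generating function. Sections 4 and 5 contain the main theorems, and Section 6 makes them explicit for one bond.

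## 2. Tracers and hot scatterers

### 2.1. Generalities and physical observables.

The scatterers sit at $0,\dots,N$ and have inverse temperatures $\beta_n=1/T_n\in(0,\infty)$. A *flight* $e=(n,\sigma)\in E=\{0,\dots,N-1\}\times\{\pm1\}$ is a crossing of the bond $[n,n+1]$ in the direction $\sigma$. We write $\beta_e$ for the inverse temperature at its starting point.

The successive flights form a Markov chain $(X_k)_{k\ge0}$ with $X_0=e_0$ fixed. Its transition matrix $Q$ is irreducible, and $Q_{ee'}=0$ unless $e'$ starts where $e$ ends. Given the chain, the speeds $v_k$ are independent, with density $\beta_e v e^{-\beta_ev^2/2}$ if $X_k=e$. The $k$-th flight lasts $\tau_k=1/v_k$. This is the general model of [LZ, Section 3]. The wandering tracer is never reflected in the bulk, and the confined tracer is the case $N=1$.

The current across the bond $n$ is
$$
J_n(t)=\frac12\sum_{k:\ \tau_0+\dots+\tau_k\le t}v_k^2\,\big(\mathbf 1_{X_k=(n,1)}-\mathbf 1_{X_k=(n,-1)}\big).
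$$
Let $\nu$ be the invariant law of $Q$. Crossings of a bond alternate in direction, so $\nu_{(n,1)}=\nu_{(n,-1)}=:\nu_n$. Set
$$
\bar\mu=\sum_e\nu_e\sqrt{\pi\beta_e/2},\qquad \bar c=\frac12\sum_e\nu_e\beta_e,\qquad \mathcal J_n=\frac{\nu_n(T_n-T_{n+1})}{\bar\mu}. \tag{2.1}
$$
By the ergodic theorem, $J_n(t)/t\to\mathcal J_n$ almost surely.

Fix a set $\mathcal O$ of $d\ge1$ bonds, and put
$$
J=(J_n)_{n\in\mathcal O},\quad M_t(z)=\mathbb E\,e^{-z\cdot J(t)},\quad \Delta=(\beta_{n+1}-\beta_n)_{n\in\mathcal O},\quad \mathcal D=\prod_{n\in\mathcal O}(-\beta_n,\beta_{n+1}).
$$
By *equilibrium* we mean $\Delta=0$. The product $z\cdot z'$ is bilinear on $\mathbb C^d$, and $\log$ is the principal branch. The positive constants $c,C$ may change from line to line. A quantity is *tame* if it is $O((1+|z|)^C)$.

### 2.2. The tilted matrix.

For $\operatorname{Re}b>0$ and $\operatorname{Re}s\ge0$ let
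$$
c(b,s)=\int_0^\infty v\,e^{-s/v-bv^2/2}\,dv=\int_0^\infty y^{-3}e^{-b/(2y^2)-sy}\,dy .
$$

**Lemma 2.1.**

1. We have $c(b,s)=c_0(b,s)-c_1(b,s)\,s^2\log s$, where $c_0,c_1$ are holomorphic on $\{\operatorname{Re}b>0\}\times\mathbb C$ and $c_1(b,0)=\frac12$. Also $c(b,s)=b^{-1}c(1,s\sqrt b)$.
2. If $\operatorname{Re}b\ge b_0>0$, $\operatorname{Re}s\geq0$ and $s\ne0$, then $|\partial_s^mc(b,s)|\le C_m(1+|b|)^{m+2}|s|^{-m-2}$.
3. For every $\varepsilon>0$, the ratio $|c(b+ik,s+i\omega)|/c(b,s)$ is bounded away from $1$ when $|k|+|\omega|\ge\varepsilon$ and $(b,s)$ lies in a compact subset of $(0,\infty)\times[0,\infty)$.

*Proof.* The integral over $y\le1$ is entire in $s$. For $y\ge1$, expand $e^{-b/(2y^2)}$ and use
$$
\int_1^\infty y^{-p}e^{-sy}dy=-\frac{(-s)^{p-1}}{(p-1)!}\log s+\text{(an entire function)},
$$
where the entire function is locally bounded uniformly in $p\ge3$. This and a change of scale give (1). For (2), integrate by parts $m+2$ times in $y$.

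The ratio in (3) is the modulus of the characteristic function of $(v^2/2,1/v)$ under a tilted law. The sum of two independent copies of this vector has a density, which depends continuously on $(b,s)$ in $L^1$. So the ratio is less than $1$ off the origin and tends to $0$ uniformly at infinity. ∎

For $e=(n,\sigma)$, put $\beta_e(z)=\beta_e+\sigma z_n$ if $n\in\mathcal O$, and $\beta_e(z)=\beta_e$ otherwise. Define
$$
C_e(z,s)=\beta_e\,c(\beta_e(z),s),\qquad B(z,s)_{ee'}=C_e(z,s)\,Q_{ee'},\qquad h_e(s)=\frac{1-C_e(0,s)}s .
$$
For $(\lambda,s)\in\mathcal D\times[0,\infty)$, let $e^{\Lambda(\lambda,s)}$ be the Perron eigenvalue of $B(\lambda,s)$ and $\Pi(\lambda,s)$ its spectral projection. Set
$$
\mu=-\partial_s\Lambda>0,\qquad A(\lambda,s)=\sum_e\Pi_{e_0e}(\lambda,s)\,h_e(s),\qquad A_1(\lambda)=\frac12\sum_e\Pi_{e_0e}(\lambda,0)\,\beta_e,
$$
$$
f(\lambda)=\min\{s\ge0:\Lambda(\lambda,s)\le0\},\qquad I(j)=\max_{\lambda\in\mathcal D}\big(-\lambda\cdot j-f(\lambda)\big).
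$$

**Lemma 2.2.** The Hessian of $\Lambda$ is positive definite for $s>0$, and its Hessian in $\lambda$ is positive definite for $s\ge0$. Both $\Lambda(\cdot,s)$ and $f$ tend to $+\infty$ at $\partial\mathcal D$. For each $n\in\mathcal O$ separately, $\Lambda$ and $f$ are invariant under $\lambda_n\mapsto\Delta_n-\lambda_n$.

*Proof.* The logarithm of the Perron eigenvalue of $\operatorname{diag}(e^{y_e})Q$ is convex in $y$ [Ki], with gradient $(\Pi_{ee})_e>0$. Hence $\operatorname{Hess}\Lambda\ge\sum_e\Pi_{ee}\operatorname{Hess}\log C_e$. For $e=(n,\sigma)$ with $n\in\mathcal O$, the last Hessian is a nondegenerate covariance matrix in the variables $(\lambda_n,s)$. This proves the first claim.

At $\partial\mathcal D$ some $C_e$ diverges while the others stay bounded below, and $e$ lies on a cycle of $Q$. This proves the second claim.

A closed path crosses each bond equally often in the two directions. So the traces of the powers of $B$ involve only the products $C_{(n,1)}C_{(n,-1)}$, and these have the stated symmetry. ∎

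Thus the Gallavotti–Cohen symmetry holds bond by bond, for every $Q$. Since $\Lambda(0,0)=\Lambda(\Delta,0)=0$, we have $\Lambda(\Delta/2,0)<0$ whenever $\Delta\neq0$.

### 2.3. The Laplace transform.

Summing over the number of completed flights gives, for large $\operatorname{Re}s$,
$$
R(z,s):=\int_0^\infty e^{-st}M_t(z)\,dt=\sum_e\big(\mathrm{Id}-B(z,s)\big)^{-1}_{e_0e}\,h_e(s).
$$
We use the right side to continue $R$. Near a real point where $\Lambda=0$, the eigenvalue $1$ is simple, so
$$
R=\frac{A}{-\Lambda}+\text{(a holomorphic function)}. \tag{2.2}
$$
If this point has $s=0$, then by Lemma 2.1(1) all these objects are holomorphic functions of $(z,s,w)$, evaluated at $w=s\log s$. The matrix $B$ depends on $w$ only through the product $sw$. At $s=w=0$,
$$
\partial_wh_e=\frac{\beta_e}2,\qquad \partial_wA=A_1,\qquad \frac{\partial\Lambda}{\partial(sw)}=-\frac12\sum_e\Pi_{ee}\,\beta_e(\lambda). \tag{2.3}
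$$

**Lemma 2.3.** Let $\mathcal K\subset\mathcal D\times[0,\infty)$ be a compact set on which $\Lambda\le0$, and let $\varepsilon>0$. There is $\delta>0$ such that $(\mathrm{Id}-B(z,s))^{-1}$ is uniformly bounded when $(\lambda,s_0)\in\mathcal K$ and
$$
|\operatorname{Re}z-\lambda|\le\delta,\qquad \operatorname{Re}s\ge\max(s_0-\delta,0),\qquad |\operatorname{Im}z|+|\operatorname{Im}s|\ge\varepsilon .
$$
If $\Lambda<0$ on $\mathcal K$, the last condition can be dropped.

*Proof.* For large $\operatorname{Re}s$ the matrix $B$ is small. Otherwise, by Lemma 2.1(3), $|B(z,s)|$ is bounded entrywise by $B(\operatorname{Re}z,\operatorname{Re}s)$ with one row multiplied by a fixed factor less than $1$. By irreducibility and compactness, this matrix has spectral radius at most $1-c$ when $\delta$ is small. If $\Lambda<0$, the factor is not needed. ∎

Let $\Gamma_\delta$ be the following contour. It goes up the imaginary axis to $-i\delta$, follows the circle $|s|=\delta$ to $\delta e^{-5\pi i/8}$, goes straight to $0$, and continues symmetrically. We call the two segments through $0$ the *rays*, and the rest the *outer part*.

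Where the inverse is bounded and $\operatorname{Re}s\ge0$, $|s|\ge\delta$, Lemma 2.1(2) bounds $R-1/s$ and each derivative $\partial_s^mR$, $m\geq1$, by $\delta^{-C}|s|^{-2}$ times a tame factor. This justifies Laplace inversion and the shifts of contour below.

If $R$ also continues around the arcs with such bounds, then the outer part contributes $O(\delta^{-C}t^{-m})$ times a tame factor to $\int e^{st}R\,ds$, for every $m$. To see this, integrate by parts $m$ times. The boundary terms at $\pm i\delta$ cancel, and those at the ends of the rays carry a factor $e^{-c\delta t}$.

Along the rays extended to infinity, the integral of $e^{st}$ times a polynomial vanishes, and Hankel's formula gives
$$
\frac1{2\pi i}\int e^{st}s\log s\,ds=\frac1{t^2},\qquad \frac1{2\pi i}\int e^{st}s^2\log s\,ds=-\frac2{t^3}. \tag{2.4}
$$

### 2.4. Test functions.

Throughout, $\varphi\ge0$ is a nonzero continuous function on $\mathbb R^d$ with compact support. We also use Gaussians $g(y)=(2\pi)^{-d/2}e^{-|y-y_0|^2/2}$. With $\hat g(z)=e^{z\cdot y_0+z\cdot z/2}$ and any $\lambda\in\mathcal D$,
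$$
\mathbb E\,g(J(t)-x)=\frac1{(2\pi)^d}\int_{\mathbb R^d}\hat g(z)\,e^{z\cdot x}M_t(z)\,dk,\qquad z=\lambda+ik. \tag{2.5}
$$

**Lemma 2.4.** Let $m_i,m$ be positive measures with $\int g\,dm_i\to\int g\,dm<\infty$ for every $y_0$. Then $\int\varphi\,dm_i\to\int\varphi\,dm$.

*Proof.* The moment generating functions of the measures $e^{-|y|^2/2}m_i(dy)$ converge everywhere. Hence these measures converge weakly, by the continuity theorem for moment generating functions. ∎

## 3. The generating function

Let $Y_k$ be the current carried by the flights $X_0,\dots,X_{k-1}$. Define
$$
U(\cdot)=\frac12\sum_{k\ge0}\mathbb E\big[\beta_{X_k}\mathbf 1_{Y_k\in\cdot}\big],\qquad \hat U(z)=\frac12\sum_e\big(\mathrm{Id}-B(z,0)\big)^{-1}_{e_0e}\beta_e .
$$
The measure $U$ has full support, and $\hat U(z)=\int e^{-z\cdot y}U(dy)$ when $\Lambda(\operatorname{Re}z,0)<0$. When $\Lambda(\lambda,0)\ge0$, put $\alpha(\lambda)=(A/\mu)(\lambda,f(\lambda))$.

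**Lemma 3.1.** Let $z$ range over a set on which $\operatorname{Re}z$ stays in a compact subset of $\mathcal D$ and $(\mathrm{Id}-B(z,s))^{-1}$ is uniformly bounded for $\operatorname{Re}s\ge0$. Then, for $t\geq1$,
$$
M_t(z)=t^{-2}\hat U(z)+O\big((1+|z|)^Ct^{-5/2}\big).
$$

*Proof.* Let $\delta_z=\delta/(1+|z|)$ with $\delta$ small. By the scaling in Lemma 2.1(1), $B(z,s)$ equals an affine function of $s$ up to $O(|s|^{3/2})$ in the cut disc $|s|\le2\delta_z$, and it is close to $B(z,0)$ there. So $R$ continues to this cut disc, where it equals an affine function of $s$ plus $\hat U(z)\,s\log s+O(|s|^{3/2})$. Invert along $\Gamma_{\delta_z}$ and use (2.4). ∎

**Proposition 3.2.** Let $\lambda\in\mathbb R^d$.

1. If $\lambda\notin\mathcal D$, then $M_t(\lambda)=\infty$ for all $t>0$.
2. If $\Lambda(\lambda,0)\ge0$, then $M_t(\lambda)\sim\alpha(\lambda)e^{tf(\lambda)}$.
3. If $\Lambda(\lambda,0)<0$, then $M_t(\lambda)\sim\hat U(\lambda)\,t^{-2}$.

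Moreover, if $\Delta\ne0$, then uniformly for $x$ in bounded sets
$$
\mathbb E\,\varphi(J(t)-x)\sim t^{-2}\int\varphi(y-x)\,U(dy). \tag{3.1}
$$

*Proof.* In case (1), $\beta_e(\lambda)\le0$ for some $e$. Restrict the expectation to paths that reach $e$ before time $t/2$, cross it in time less than $t/2$, and then make a flight longer than $t$. The integral over the speed on $e$ diverges.

For (2), conjugate the kernel tilted by $(\lambda,f(\lambda))$ with its Perron vector. This gives a non-lattice semi-Markov kernel with invariant law $(\Pi_{ee})$ and finite mean $\mu$. The Markov renewal theorem [As, Section VII.4] states that the sum of the convolutions of its renewal measures with directly Riemann integrable functions $q_e$ converges to $\mu^{-1}\sum_e\Pi_{ee}\int q_e$. Apply it to $q_e(t)=e^{-tf(\lambda)}(1-e^{-\beta_e/2t^2})$, divided by the $e$-th entry of the Perron vector. The limit is $A/\mu$.

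Lemmas 2.3 and 3.1 give (3). They also give $t^2M_t(z)\to\hat U(z)$ on $\operatorname{Re}z=\Delta/2$ when $\Delta\neq0$. Lévy's continuity theorem and the equicontinuity of the translates of $\varphi$ then yield (3.1). ∎

On $\{f>0\}$ the function $f$ is analytic. Differentiating $\Lambda(\lambda,f(\lambda))=0$ twice shows that its Hessian $f''$ is positive definite. For $x=-t\nabla f(\lambda)$, define the saddle point approximation
$$
\Psi(t,x)=\frac{\alpha(\lambda)\,e^{-tI(x/t)}}{(2\pi t)^{d/2}\sqrt{\det f''(\lambda)}} .
$$

**Proposition 3.3.** Uniformly for $\lambda$ in compact subsets of $\{f>0\}$, we have $\mathbb E\,g(J(t)-x)\sim\Psi(t,x)\,\hat g(\lambda)$.

*Proof.* Let $z=\lambda+ik$. For $|k|\le\varepsilon$, (2.2) and Lemma 2.3 show that the only singularity of $R(z,\cdot)$ in $\operatorname{Re}s\ge f(\lambda)-c$ is a simple pole at the continuation $f(z)$, with residue $\alpha(z)$. So
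$$
M_t(z)=\alpha(z)e^{tf(z)}+O(e^{t(f(\lambda)-c)}).
$$
For $|k|\ge\varepsilon$, Lemma 2.3 shows that $e^{-t(f(\lambda)-c')}M_t(z)$ is tame for some $c'>0$. Insert these estimates in (2.5) and apply Laplace's method. ∎

## 4. The currents out of equilibrium

### 4.1. The uniform formula.

Assume $\Delta\ne0$. For $s\ge0$, the set $\{\Lambda(\cdot,s)\le0\}=\{f\le s\}$ is a smooth, strictly convex body. For $x\ne0$, let $\lambda(x,s)$ minimise $\lambda\cdot x$ over this body. Evaluating derivatives of $\Lambda$ at $(\lambda(x,s),s)$, set
$$
\gamma(x,s)=-\lambda(x,s)\cdot x,\qquad \ell=\frac{|x|}{|\nabla_\lambda\Lambda|},\qquad \Theta(x,s)=\frac{(2\pi\ell)^{-(d-1)/2}}{|\nabla_\lambda\Lambda|\sqrt{\det H_\perp}} .
$$
Here $H_\perp$ is the Hessian of $\Lambda$ in $\lambda$, restricted to $x^\perp$. Its determinant is $1$ if $d=1$.

We have $x=-\ell\,\nabla_\lambda\Lambda$. Differentiating $\Lambda(\lambda(x,s),s)=0$ gives $\partial_s\gamma=\ell\mu$ and, for $s>0$,
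$$
\partial_s^2\gamma=-\ell\,\operatorname{Hess}\Lambda\big[(\partial_s\lambda,1),(\partial_s\lambda,1)\big]<0 .
$$
Therefore $tI(x/t)=\max_{s\ge0}(\gamma(x,s)-st)$ has a unique maximiser $s_0=s_0(t,x)$, which is bounded when $|x|/t$ is. Put
$$
\lambda=\lambda(x,s_0),\qquad r=t-\partial_s\gamma(x,s_0),\qquad V=-\partial_s^2\gamma\big(x,\max(s_0,t^{-1/2})\big).
$$
Then $r\ge0$ and $rs_0=0$. When $s_0=0$, the tracer needs a time $t-r$ to carry the energy $x$, and has a time $r$ to spare. Finally let $\kappa=\frac\ell2\sum_e\Pi_{ee}\beta_e(\lambda(x,0))$, with $\ell$ and $\Pi$ taken at $s=0$.

**Theorem 4.1.** Let $\Delta\ne0$ and $K>0$. As $|x|\to\infty$, uniformly in $t\ge|x|/K$,
$$
\mathbb E\,\varphi(J(t)-x)\sim\Phi(t,x)\int\varphi(y)\,e^{\lambda\cdot y}\,dy,
$$
where, with $A=A(\lambda,s_0)$,
$$
\Phi(t,x)=e^{-tI(x/t)}\,\Theta(x,s_0)\left[A\,\frac{e^{-r^2/2V}}{\sqrt{2\pi V}}+\mathbf 1_{r^2\ge V}\left(\frac{2\kappa A}{r^3}+\frac{A_1(\lambda)}{r^2}\right)\right].
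$$

Together with (3.1), this covers all $|x|\le Kt$. By approximation, $\varphi$ may be replaced in the theorem by the indicator of a box. The three terms can be read as the contributions of no long flight, one completed long flight, and one long flight still in progress at time $t$.

### 4.2. Proof of Theorem 4.1.

By Lemma 2.4 it suffices to prove $\mathbb E\,g(J(t)-x)\sim\Phi(t,x)\hat g(\lambda)$ along any admissible sequence $(t,x)$. We may pass to subsequences, so we assume that $s_0$ and $x/|x|$ converge.

*The case $\lim s_0>0$.* Here $r=0$, $t=\ell\mu$ and $x=-t\nabla f(\lambda)$. Differentiating $\nabla f(\lambda(x,s))=-x/\partial_s\gamma$ in $s$ gives $V=t^3/(x\cdot(f'')^{-1}x)$. The restriction of $f''$ to $x^\perp$ is $H_\perp/\mu$. The cofactor formula then gives
$$
\det f''=\mu^{1-d}\det H_\perp\,|x|^2\,V/t^3 .
$$
Hence $\Phi=\Psi$, and Proposition 3.3 applies.

From now on $s_0\to0$. Write $\theta=x/|x|$, and let $\lambda_0,\gamma_0,\Theta_0$ be the values at $s=0$. Constants are uniform in $\theta$.

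*The contour in space.* Use coordinates $z=\lambda_0+\zeta\theta+i\eta$ with $\eta\in\theta^\perp$. At the origin $\partial_\zeta\Lambda=-|\nabla_\lambda\Lambda|\ne0$. So, locally, the zero set of $\Lambda(z,s,w)$ is a holomorphic graph $\zeta=Z(\eta,s,w)$, with
$$
Z(\eta,0,0)=-\frac{\eta\cdot H_\perp\eta}{2|\nabla_\lambda\Lambda|}+O(|\eta|^3).
$$
Fix a small $\varepsilon$ such that this description and (2.2) hold for $|\zeta|,|\eta|\le2\varepsilon$. We also require $|Z(\eta,0,0)|\le\varepsilon/4$ and $\operatorname{Re}Z(\eta,0,0)\le-c|\eta|^2$ for real $|\eta|\le\varepsilon$. Let $\delta_1\in(0,\varepsilon)$ be given by Lemma 2.3 for this $\varepsilon$.

Since $M_t$ is holomorphic, we can move the $\zeta$-contour in (2.5) to $\operatorname{Re}\zeta=-\delta_1$. For $|\eta|<\varepsilon$, we replace its portion $|\operatorname{Im}\zeta|\le\varepsilon$ by the polygonal path
$$
\mathcal B:\quad-\delta_1-i\varepsilon\ \to\ \delta_1-i\varepsilon\ \to\ \delta_1+i\varepsilon\ \to\ -\delta_1+i\varepsilon .
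$$
Off $\mathcal B$ we use Lemmas 2.3 and 3.1. On $\mathcal B$ the inverse of $\mathrm{Id}-B$ is bounded for $\operatorname{Re}s\ge0$, by Lemma 2.3 and because $\Lambda(\lambda_0+\delta_1\theta,0)<0$. We obtain
$$
\mathbb E\,g(J(t)-x)=\frac1{2\pi i}\int_{\operatorname{Re}s=s_0}e^{st}G(s)\,ds+O\big(t^{-2}e^{-\gamma_0-c|x|}\big), \tag{4.1}
$$
where
$$
G(s)=\frac1{(2\pi)^{d-1}}\int_{|\eta|<\varepsilon}d\eta\ \frac1{2\pi i}\int_{\mathcal B}\hat g(z)\,e^{z\cdot x}R(z,s)\,d\zeta .
$$

We need two descriptions of $G$. First, fix any $\delta>0$ and let $0\le\operatorname{Re}s\le1$, $|\operatorname{Im}s|\ge\delta$. By Lemma 2.3, the vertical side of $\mathcal B$ can be moved to a fixed negative abscissa. Thus
$$
|G(s)|+|s|^2|\partial_s^mG(s)|\le C_me^{-\gamma_0-c|x|},\qquad m\ge1. \tag{4.2}
$$

Second, we claim that in a fixed cut disc around $0$,
$$
G(s)=\Theta_0\,\hat g(\lambda_0)\,e^{-\gamma(x,s)}\,a(s,s\log s). \tag{4.3}
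$$
Here $a(s,w)$ is holomorphic and bounded on a fixed polydisc, uniformly in $x$, and
$$
a(0,0)=A(\lambda_0,0)+o(1),\qquad \partial_wa(0,0)=A_1(\lambda_0)+o(1).
$$

To prove this, regard $(s,w)$ as independent small variables. Close $\mathcal B$ into a rectangle with left side $\operatorname{Re}\zeta=-\varepsilon$. The added part contributes $O(e^{-\gamma_0-\delta_1|x|})$, and the residue is
$$
\hat g(z)\,\frac{A}{-\partial_\zeta\Lambda}\;e^{-\gamma_0+|x|Z(\eta,s,w)} .
$$
The function $Z(\cdot,s,w)$ has a unique, nondegenerate critical point near $0$, holomorphic in $(s,w)$. For real $s>0$ and $w=s\log s$, the corresponding $z$ is $\lambda(x,s)$. So the critical value of the exponent continues $-\gamma(x,s)$.

Translate the domain of $\eta$ so that it is centred at this critical point. The boundary terms are exponentially smaller, and Laplace's method applies uniformly in $(s,w)$. This gives (4.3), where $a$ differs uniformly by $o(1)$ from $A$ times a function of $(s,sw)$ equal to $1$ at the origin. Cauchy's estimate and (2.3) give the value of $\partial_wa$, and the claim follows.

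The function $\gamma$ is homogeneous of degree one in $x$ and holomorphic in $(s,sw)$. By (2.3),
$$
\gamma(x,s)=\gamma_0+us+\kappa s^2\log s+\kappa_1s^2+O(|x||s^3\log s|),\qquad \partial_s^2\gamma=2\kappa\log s+O(|x|), \tag{4.4}
$$
with $u\asymp\kappa\asymp|x|$ and $\kappa_1=O(|x|)$. In particular
$$
V=2\kappa L+O(|x|),\qquad\text{where } L=-\log\max(s_0,t^{-1/2})\to\infty .
$$
It remains to invert in time. We may assume that $r^2/V$ is bounded or tends to infinity.

*The case where $r^2/V$ is bounded.* Then $r=o(t)$, so $|x|\asymp t$ and $V\asymp tL$. Also $tI(x/t)=\gamma_0+o(t)$. Hence the error in (4.1) is negligible. So is the part $|\operatorname{Im}s|\ge\delta$ of the integral, by (4.2) and one integration by parts.

For $s=s_0+i\omega$ with $|\omega|\le\delta$, Taylor's formula and (4.4) give
$$
st-\gamma(x,s)=-tI(x/t)+ir\omega-\omega^2\big[-\kappa\log\max(s_0,|\omega|)+O(|x|)\big].
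$$
Put $\omega=\xi/\sqrt V$. For fixed $\xi\ne0$ we have $-\log\max(s_0,|\omega|)=L+O(\log L)$, so the last term tends to $-\xi^2/2$. For $|\xi|\ge1$,
$$
-\log\max(s_0,|\omega|)\ge\max(L-\log|\xi|,1)\ge\frac L{1+\log|\xi|}.
$$
If $\delta$ is small, the integrand is therefore dominated by $C\exp(-c\xi^2/\log(2+|\xi|))$.

Dominated convergence gives the Gaussian term of $\Phi$. The other two terms, when present, are $O(tV^{-3/2}+V^{-1})=o(V^{-1/2})$.

*The case $r^2/V\to\infty$.* Now $s_0=0$, $r=t-u$, $V\sim\kappa\log t$ and $|x|/r^2\to0$. Either $r\ge t/2$ or $|x|\asymp t$, so in both cases $\sqrt t\le r\le t$ eventually. The error in (4.1) is negligible compared with $e^{-\gamma_0}\Theta_0r^{-2}$.

Deform the contour to $\Gamma_\delta$, with $\delta$ small. On the rays and the arcs $\operatorname{Re}s^2\le-|s|^2/\sqrt2$, so
$$
\operatorname{Re}\big(\gamma(x,s)-\gamma_0-us\big)\ge c|x||s|^2\log(1/|s|). \tag{4.5}
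$$
On the arcs, (4.3) and (4.5) give $|e^{st}\partial_s^mG|\le C_me^{-\gamma_0-c|x|}|e^{rs}|$. Integrate by parts three times on the outer part, using (4.2) and $r+|x|\ge ct$. Its contribution is $O(t^{-3}e^{-\gamma_0-c|x|})$, which is negligible.

On the rays put $W=2\kappa\log r-2\kappa_1$, so that $V/2\le W\le3V$. Write
$$
-(\gamma(x,s)-\gamma_0-us)=\tfrac12Ws^2+Y,\qquad Y=-\kappa s^2\log(rs)+O(|x||s^3\log s|).
$$
Both $\frac12Ws^2$ and $\frac12Ws^2+Y$ have nonpositive real part. Hence $|e^{Ws^2/2}(e^Y-1-Y)|\le|Y|^2$. Expand
$$
a(s,w)=a_0+a_1s+a_2w+O(|s|^2+|w|^2).
$$
After removing the factor $\Theta_0\hat g(\lambda_0)e^{-\gamma_0}$, the integrand is
$$
e^{rs+Ws^2/2}\big[a_0+a_1s+a_2s\log s-a_0\kappa s^2\log(rs)\big] \tag{4.6}
$$
plus an error bounded by
$$
Ce^{-cr|s|}\big(|Y|^2+|Y||s\log s|+|x||s^3\log s|+|s\log s|^2\big).
$$
The integral of this error is
$$
O\Big(\frac{|x|^2}{r^5}+\frac{|x|\log r}{r^4}+\frac{\log^2r}{r^3}\Big)=o\Big(\frac\kappa{r^3}+\frac1{r^2}\Big).
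$$

In (4.6), extend the rays to infinity, at an exponentially small cost in $r$, and write $s\log s=s\log(rs)-s\log r$. The entire terms can be integrated on the imaginary axis. They give $\mathfrak n_W(r)=(2\pi W)^{-1/2}e^{-r^2/2W}$ and its derivative. For the two terms containing $\log(rs)$, rescale $s$ by $r$ and use $W/r^2\to0$ and (2.4). The total is
$$
a_0\,\mathfrak n_W(r)\Big(1+O\Big(\frac{r\log r}W\Big)\Big)+(1+o(1))\Big(\frac{2\kappa a_0}{r^3}+\frac{a_2}{r^2}\Big). \tag{4.7}
$$

It remains to replace $W$ by $V$. Let $q=r/\sqrt V$.

- If $q\ge\log\log t$, then $\mathfrak n_V(r)$ and the first term of (4.7) are both at most $Cq^4(\log t)^{3/2}e^{-q^2/6}\kappa r^{-3}=o(\kappa r^{-3})$.
- If $q\le\log\log t$, then $|x|\asymp t$ and $W/V=1+O(\log\log t/\log t)$. Hence $\mathfrak n_W(r)\sim\mathfrak n_V(r)$ and $r\log r/W\to0$.

In both cases (4.7) is equivalent to the bracket in $\Phi$. ∎

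## 5. The currents at equilibrium

### 5.1. The generating function near the origin.

Assume $\Delta=0$. Then $f>0$ off the origin, and $\Lambda$ is even in $z$. At $s=0$ we have $C_{(n,1)}C_{(n,-1)}=(1-z_n^2T_n^2)^{-1}$ for $n\in\mathcal O$. So the Hessian of $\Lambda(\cdot,0)$ at $0$ is $\bar\mu\Sigma$, where
$$
\Sigma=\operatorname{diag}\big(2\nu_nT_n^2/\bar\mu\big)_{n\in\mathcal O}.
$$
Near the origin, the equation $\Lambda(z,s,w)=0$ is solved by a holomorphic function $s=F(z,w)$. It is even in $z$, and $F(0,w)=0$. Hence, on a small polydisc,
$$
R(z,s,w)=\frac{\tilde\alpha(z,w)}{s-F(z,w)}+\text{(a holomorphic function)},\qquad\tilde\alpha(0,0)=1, \tag{5.1}
$$
$$
\big|F(z,w)-\tfrac12z\cdot\Sigma z\big|\le C|z|^2(|w|+|z|^2). \tag{5.2}
$$

**Lemma 5.1.** There are $\varepsilon,\delta>0$ with the following property. Let $\lambda\ne0$ be real and small, let $p=\frac12\lambda\cdot\Sigma\lambda$, and let $|z-\lambda|\le\varepsilon|\lambda|$. Then $s-F(z,s\log s)$ has exactly one zero $f(z)$ in $\{\operatorname{Re}s\ge p/2,\ |s|\le\delta\}$, and has modulus at least $p/4$ on $\operatorname{Re}s=p/2$. Moreover, as $\lambda\to0$,
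$$
f(z)=\tfrac12z\cdot\Sigma z+O(|\lambda|^4\log(1/|\lambda|)),\qquad f''(z)=\Sigma+o(1).
$$
In particular $f$ is $C^2$ on $\mathcal D$ and $f''(0)=\Sigma$.

*Proof.* By (5.2) we can choose $\varepsilon,\delta$ so that $|F(z,s\log s)-p|\le p/4$ for $|z-\lambda|\le2\varepsilon|\lambda|$ and $|s|\le\delta$. Apply Rouché's theorem on $|s-p|=p/3$. Then (5.2) gives the expansion of $f$, and Cauchy's estimates give its derivatives. ∎

### 5.2. The uniform formula.

For every $(t,x)$ there is now a unique $\lambda$ with $x=-t\nabla f(\lambda)$, so $\Psi(t,x)$ is always defined.

**Theorem 5.2.** Let $\Delta=0$ and $K>0$. As $t\to\infty$, uniformly in $|x|\le Kt$,
$$
\mathbb E\,\varphi(J(t)-x)\sim\Psi(t,x)\int\varphi(y)\,e^{\lambda\cdot y}dy+\mathbf 1_{d\ge4}\,\mathbf 1_{|x|\le\sqrt t}\ \frac1{t^2}\int\varphi(y-x)\,U(dy).
$$
For $d\ge4$ the last integral is equivalent to $c_U(x\cdot\Sigma^{-1}x)^{1-d/2}\int\varphi$ as $|x|\to\infty$, with $c_U>0$.

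The Gaussian local limit theorem therefore holds exactly when $d\le3$. For $d\ge5$ the second term dominates when $|x|\ll t^{(d-4)/(2d-4)}$.

*Proof.* We again work with $g$, along subsequences. If $|x|/t$ is bounded below, Proposition 3.3 applies. So let $x=o(t)$, and put $L=\log t$. Whenever $(z,s)$ lies outside a small polydisc, we control $R$ by Lemma 2.3.

*The case $|x|\ge\sqrt t\,L$.* Here $\lambda\to0$ and $tp\ge cL^2$. Let $z=\lambda+ik$. For $|k|\le\varepsilon|\lambda|$, move the line of inversion to $\operatorname{Re}s=p/2$. By (5.1) and Lemma 5.1,
$$
M_t(z)=(1+o(1))\,e^{tf(z)}+O(t\,e^{tp/2}).
$$

For $|k|\ge\varepsilon|\lambda|$ we have $\operatorname{Re}\frac12z\cdot\Sigma z\le p-c|z|^2$. By (5.2), on a small enough polydisc, $|s-F|\ge cp$ whenever $\operatorname{Re}s\ge(1-c')p$, for some $c'>0$. So $M_t(z)$ is at most $t\,e^{(1-c')tp}$ times a tame factor.

Since $f(\lambda)\sim p$, both errors are smaller than $e^{tf(\lambda)}$ by a factor $e^{-cL^2}$. As $f''(z)=\Sigma+o(1)$ and $|\lambda|\sqrt t\to\infty$, Laplace's method in (2.5) gives $\Psi(t,x)(1+o(1))$.

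*The case $|x|\le\sqrt t\,L$.* By Lemma 5.1, $\Psi(t,x)$ is now equivalent to the centred Gaussian density $\mathfrak n_t(x)$ of covariance $t\Sigma$. In (2.5) we take $\lambda=0$ if $|x|\le\sqrt t$, and $\lambda=-\Sigma^{-1}x/t$ otherwise. Put $p=\frac12\lambda\cdot\Sigma\lambda$ and $\varrho=L^2/\sqrt t$, so that $|\lambda|=o(\varrho)$. We prove two estimates on $M_t$.

First, for $z=\lambda+ik$ with $|k|\le2\varrho$,
$$
M_t(z)=e^{tz\cdot\Sigma z/2}+O(L^Ct^{-1/2}e^{tp}). \tag{5.3}
$$
To see this, invert along the segment $\operatorname{Re}s=p+1/t$, $|\operatorname{Im}s|\le L^5/t$. Continue it in the directions $e^{\pm5\pi i/8}$ up to $|s|=\delta$, and then as in the outer part of $\Gamma_\delta$.

Inside the disc, on this contour and to its right, $|s|\ge1/t$ and $|s-\frac12z\cdot\Sigma z|\ge|s|/L^6$. By (5.1) and (5.2), $R$ has no pole there, and
$$
R=(s-\tfrac12z\cdot\Sigma z)^{-1}+O(L^Ct^{1/2}).
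$$
The integral of $|e^{st}|$ over this part is $O(L^5e^{tp}/t)$. The outer part is $O(t^{-m})$ for every $m$. This proves (5.3).

Second, if $|\operatorname{Im}z|\ge\varrho/2$ and $|\operatorname{Re}z|\le\varepsilon\min(|\operatorname{Im}z|,1)$ with $\varepsilon$ small, then
$$
M_t(z)=t^{-2}\hat U(z)+O\big(t^{-5/2}|z|^{-3}(1+|z|)^C\big),\qquad \hat U(z)=O(1+|z|^{-2}). \tag{5.4}
$$
For $z$ bounded away from $0$ this is Lemma 3.1. For small $z$, (5.2) shows that $F(z,w)$ lies in a thin sector around the negative axis and has modulus $\asymp|z|^2$. So $R(z,s,w)=O(|z|^{-2})$ for $w$ in a fixed disc, both when $|\arg s|\le5\pi/8$, $|s|\le\delta$, and when $|s|\le c|z|^2$. Cauchy's estimates in $w$ and $s$, together with $\partial_wR(z,0,0)=\hat U(z)$, give on the rays
$$
R(z,s,s\log s)=R(z,s,0)+\hat U(z)\,s\log s+O\big(|s^2\log s||z|^{-4}+|s\log s|^2|z|^{-2}\big).
$$
The first term is meromorphic in $s$, with one pole, whose real part is at most $-c|z|^2$. It contributes $O(e^{-cL^4})$. The second term contributes $t^{-2}\hat U(z)$, by (2.4). The remainder contributes $O(t^{-3}L^2|z|^{-4})$. Since $|z|\ge\varrho/2$, this proves (5.4).

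Let $\chi$ be a smooth cutoff equal to $1$ on $|k|\le1$ and to $0$ on $|k|\ge2$. Split (2.5) using $\chi(k/\varrho)$. By (5.3), the inner part is $\mathfrak n_t(x)(1+o(1))$.

For the outer part we use a standard bound. Suppose that $|\partial^ja(k)|\le C_j|k|^{-q-|j|}$ for $\varrho\le|k|\le1$, and that all derivatives of $a$ decay rapidly at infinity. A dyadic partition and integration by parts give
$$
\Big|\int(1-\chi(k/\varrho))\,a(k)\,e^{ik\cdot x}dk\Big|\le C_m\sum_{\varrho/2\le2^{-i}\le1}2^{-i(d-q)}(1+2^{-i}|x|)^{-m}. \tag{5.5}
$$
The right side is $O(\varrho^{d-q})$ if $|x|\ge1/\varrho$, and $O((1+|x|)^{q-d})$ if $q<d$. Since (5.4) holds in complex neighbourhoods, Cauchy's estimates supply the required bounds on derivatives. There are three subcases.

- If $|x|>\sqrt t$, use $q=2$. The outer part is $O(e^{\lambda\cdot x}t^{-2}\varrho^{d-2})=o(\mathfrak n_t(x))$.
- If $|x|\le\sqrt t$ and $d\le3$, integrate (5.4) directly. The outer part is $O(t^{-3/2})$, $O(t^{-2}L)$ or $O(t^{-2})$ for $d=1,2,3$ respectively. This is $o(t^{-d/2})$.
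- If $|x|\le\sqrt t$ and $d\ge4$, use $q=3$ for the remainder in (5.4). The outer part equals
$$
\frac{t^{-2}}{(2\pi)^d}\int\hat g(ik)\,\hat U(ik)\,e^{ik\cdot x}dk+O(t^{-2}\varrho^{d-2})+O\big(t^{-5/2}(1+|x|)^{3-d}\big). \tag{5.6}
$$

In the last subcase, the first term of (5.6) is $t^{-2}\int g(y-x)\,U(dy)$. Indeed, weight the $k$-th term of $U$ by $e^{-s(\tau_0+\dots+\tau_{k-1})}$ and let $s\downarrow0$. Monotone convergence applies to the measures. Their transforms are dominated by $C(1+|k|^{-2})$, by (2.2) and Lemma 2.3.

Near $0$, (2.2) gives $\hat U(ik)=2\bar c/(\bar\mu\,k\cdot\Sigma k)+O(|k|^{-1})$, with corresponding bounds on derivatives. Apply (5.5) with $q=1$ and $\varrho\downarrow0$ to the remainder, and use the Fourier transform of the Newtonian kernel for the main term. This gives
$$
\int g(y-x)\,U(dy)\sim c_U(x\cdot\Sigma^{-1}x)^{1-d/2}\qquad(|x|\to\infty).
$$
So the first term of (5.6) is of order $t^{-2}(1+|x|)^{2-d}$. The first error in (5.6) is $o(t^{-d/2})$. The second error is negligible against the first term if $|x|\le\sqrt t/L$, and is $o(t^{-d/2})$ otherwise.

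This proves both assertions for $g$. To pass to $\varphi$, apply Lemma 2.4 along subsequences on which $x$ converges or tends to infinity and the relative weight of the two terms converges. ∎

## 6. The current across one bond

### 6.1. Flat and affine parts of the rate function.

Let $\mathcal O=\{n\}$ and $\Delta>0$, and write $\mathcal J=\mathcal J_n$. Put $\varpi_e=1$ if $e$ starts in $\{0,\dots,n\}$, and $\varpi_e=\beta_n/\beta_{n+1}$ otherwise. Define
$$
\bar\mu_-=\sum_e\nu_e\frac{\varpi_e}{\varpi_{e_0}}\sqrt{\pi\beta_e/2},\qquad \bar c_-=\frac12\sum_e\nu_e\frac{\varpi_e}{\varpi_{e_0}}\beta_e .
$$

**Proposition 6.1.** Let $x=y\mathcal Jt$ with $0<y<1$. As $t\to\infty$,
$$
\mathbb E\,\varphi(J_n(t)-x)\sim\frac{\bar c}{\bar\mu\mathcal J}\,\frac{1+y}{(1-y)^3}\,\frac1{t^2}\int\varphi, \tag{6.1}
$$
$$
\mathbb E\,\varphi(J_n(t)+x)\sim\frac{2y\,\bar c\,\bar\mu_-/\bar\mu+(1-y)\,\bar c_-}{\bar\mu\mathcal J\,(1-y)^3}\,\frac{e^{-\Delta x}}{t^2}\int\varphi(v)\,e^{\Delta v}dv, \tag{6.2}
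$$
$$
\mathbb P(J_n(t)\le x)\sim\frac{\bar c}{\bar\mu}\,\frac y{(1-y)^2}\,\frac1t . \tag{6.3}
$$
Let $J^{(M)}$ be the total current of $M$ independent tracers, and let $k-1<a<k$ with $k\in\{1,\dots,M\}$. Then
$$
\mathbb P\big(J^{(M)}(t)\le(M-a)\mathcal Jt\big)\sim\binom Mk\Big(\frac{\bar c}{\bar\mu t}\Big)^k\int_{y_i\ge0,\ \sum y_i\le k-a}\ \prod_{i=1}^k\frac{1+y_i}{(1-y_i)^3}\,dy . \tag{6.4}
$$

*Proof.* Here $\{f=0\}=[0,\Delta]$. At both endpoints, the symmetry of Lemma 2.2 gives
$$
s_0=0,\qquad \Theta=\frac1{\bar\mu\mathcal J},\qquad r=(1-y)t,\qquad \kappa=\frac{\bar c\,yt}{\bar\mu}.
$$
At $\lambda=0$ we have $A=\bar\mu$ and $A_1=\bar c$. At $\lambda=\Delta$ we have $B=\operatorname{diag}(\varpi)^{-1}Q\operatorname{diag}(\varpi)$, so $A=\bar\mu_-$ and $A_1=\bar c_-$. Theorem 4.1 now gives (6.1) and (6.2).

By Theorem 4.1 and (3.1), each unit interval in $[0,\mathcal Jt/2]$ has probability $O(t^{-2})$. Also $\mathbb P(J_n(t)\le0)\le M_t(\Delta/2)=O(t^{-2})$. So $t$ times the law of $J_n(t)/(\mathcal Jt)$ converges weakly, on each half-line $(-\infty,1-\varepsilon]$, to the measure with density
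$$
\frac{\bar c}{\bar\mu}\,\frac{1+y}{(1-y)^3}\,\mathbf 1_{y>0}.
$$
Integration gives (6.3).

For (6.4), let $y_i$ be the current of the $i$-th tracer divided by $\mathcal Jt$. Outside an event of exponentially small probability, all $y_i\ge-\varepsilon$. For small $\varepsilon$, the event in (6.4) then forces $y_i\le1-\varepsilon$ for at least $k$ indices. Having $k+1$ such indices has probability $O(t^{-k-1})$. The remaining $y_i$ tend to $1$ in probability, and (6.4) follows by independence. ∎

### 6.2. The neighbourhood of the mean.

**Remark 6.2.** At $x=\mathcal J(t-r)$ with $0\le r=o(t)$, Theorem 4.1 has $V\sim(\bar c/\bar\mu)\,t\log t$. The Gaussian term gives way to the long-flight term at $r^2\sim2V\log\log t$.

**Remark 6.3.** Expanding $\Lambda(\lambda,f(\lambda))=0$ with (2.3) gives the singularity of $f$. If $\Delta>0$ and $\lambda\uparrow0$,
$$
f(\lambda)=\mathcal J|\lambda|+\frac{\bar c}{\bar\mu}\,\mathcal J^2\lambda^2\log\frac1{|\lambda|}+O(\lambda^2).
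$$
If $\Delta=0$,
$$
f(\lambda)=\frac\Sigma2\lambda^2+\frac{\bar c\,\Sigma^2}{2\bar\mu}\,\lambda^4\log\frac1{|\lambda|}+O(\lambda^4).
$$
So $f$ is not analytic at $0$ even at equilibrium. This corrects the analyticity assertion of [LZ, Proposition 4.8]. The value of $f''(0)$ found there agrees with $\Sigma$.

## 7. Conclusions and prospects.

Theorems 4.1 and 5.2, with (3.1), give the local law of the currents on the whole large deviation scale, for all temperatures and all irreducible transmission rules. They imply the large deviation principle for $J(t)/t$ with rate function $I$, by summation over boxes and the exponential tightness given by Proposition 3.2.

The number of scatterers is fixed throughout, and we do not treat the regime $|x|/t\to\infty$. Estimates uniform in $N$, with a number of tracers proportional to $N$, would connect these results to the scaling limit studied in [LMZ].
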